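\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title{Emergence of the giant particle\\ in the Marcus--Lushnikov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the coagulation rate $mn$, the Marcus--Lushnikov process is the Erd\H os--R\'enyi random graph, and its phase transition is known in detail. We describe the transition for the rates $(mn)^a$ with $\frac12<a<1$, for which no such representation is available. Up to and including the gelation time, the size of the largest particle is determined by the tail of the solution of the Smoluchowski equation, within a power of $\log N$, where $N$ is the total mass. Beyond a window of polynomially small width, a single giant particle obeys a law of large numbers. These two results hold for a general class of positive semidefinite rates. We also show that, after gelation, the second largest particle has size $N^{2-2a}$ on average over time, up to logarithms. More generally, for rates comparable to $m^an^b+m^bn^a$ with $a\le b\le1$ and $1<a+b<2$, the exponent is $(2-2b)/(1+a-b)$.
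\end{abstract}

\section{Introduction}\label{sec1}

Let $\alpha$ be a positive symmetric function on $\bN\times\bN$. The Smoluchowski equation (SE) with coagulation rate $\alpha$, started from monomers, reads
\begin{equation}\label{SE}
\frac{df_n}{dt}=Q_n^+(f)-f_n\sum_{m}\alpha(m,n)f_m,\qquad f_n(0)=\one(n=1),
\end{equation}
where $Q_n^+(f)=\frac12\sum_{m<n}\alpha(m,n-m)f_mf_{n-m}$. By a solution we mean a sequence of nonnegative continuous functions on $[0,\infty)$ that satisfies $\sum_nnf_n\le1$ and the integrated form of (\ref{SE}). When $\alpha$ grows quickly, part of the mass escapes to infinite size and forms a gel. For real $x>0$, set
\[
M_x(t)=1-\sum_{n<x}nf_n(t),\qquad g(t)=\lim_{x\to\infty}M_x(t),\qquad T=\inf\{t:g(t)>0\}.
\]
Thus $g$ is the mass of the gel, $T$ is the gelation time, and $M_x$ is the mass in sizes at least $x$, gel included.

The Marcus--Lushnikov process (MLP) is the particle system behind (\ref{SE}). It starts from $N$ particles of size $1$, and each pair of particles of sizes $m$ and $n$ merges at rate $\alpha(m,n)/N$. Its state is $\bL=(L_1,L_2,\ldots)$, where $L_n$ is the number of particles of size $n$. We write $E_N$ for the finite set of states with $\sum_nnL_n=N$, $\cA$ for the generator, and $(\cF_t)$ for the filtration. The particle sizes in decreasing order, completed by zeros, are $X_1\ge X_2\ge\cdots$. Throughout the paper
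\[
\ell=\log N,
\]
and ``with high probability'' means with probability tending to $1$ as $N\to\infty$.

When $\alpha(m,n)=mn$, the $X_i$ are the component sizes of a random graph, and $T=1$. By the work of Erd\H os and R\'enyi \cite{ER}, Bollob\'as \cite{B} and \L uczak \cite{Lu}, $X_1(1)$ is of order $N^{2/3}$. If $\tau\to0$ and $\tau^3N\to\infty$, then $X_1(1+\tau)\sim2\tau N$, while $X_2(1+\tau)$ is of order $\tau^{-2}\log(\tau^3N)$. At a fixed time $t>1$, $X_2(t)$ is of order $\log N$.

Aldous \cite{A1} asked how this theory extends to other rates; see also \cite{A2}. Suppose that $\alpha(m,n)\ge(mn)^a$ with $a>\frac12$. Escobedo, Mischler and Perthame \cite{EMP} showed that $T<\infty$. Jeon \cite{J} proved, and Rezakhanlou \cite{R} reproved with explicit constants, that for any $\gamma<1$ most of the mass of MLP reaches size $N^\gamma$ in a time of bounded mean. Andreis, Iyer and Magnanini \cite{AIM} extended this to a much wider class of rates, and Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} gave criteria for and against gelation by large deviations. These results show that large particles appear eventually. To our knowledge, they leave open how large the largest particle is at or near $T$, and how large the other particles are afterwards. We address both questions.

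For the first two theorems we assume that, for some $\la\in(1,2)$ and $A\ge1$,
\begin{equation}\label{P}
\alpha\text{ is positive semidefinite},\qquad A^{-1}(m\wedge n)^\la\le\alpha(m,n)\le A(mn)^{\la/2}.
\end{equation}
The first condition means that $\sum_{m,n}\alpha(m,n)u_mu_n\ge0$ for every finitely supported real sequence $u$. The main example is $(mn)^a$ with $\la=2a$. Other examples are $(m\wedge n)^\la$ and $(mn)^{a+s}(m+n)^{-2s}$ with $0\le s\le a$. Under (\ref{P}), SE has a global solution \cite[Theorem 4.1]{N}. We fix any one; uniqueness is not used. We will see that $0<T<\infty$. Define
\[
\xi_N(t)=\max\{n\in\bN: NM_n(t)\ge n\},\qquad K=15(2-\la)^{-2}.
\]
So $\xi_N(t)$ is the largest size above which SE places enough mass to make one particle of that size.

\begin{theorem}\label{th1}
Assume (\ref{P}). With probability $1-O(1/\ell)$, we have
\begin{equation}\label{eq:th1}
\ell^{-K}\xi_N(t)\le\max_{s\le t}X_2(s)\le X_1(t)\le\ell^{K}\xi_N(t)\qquad\text{for all }t\in[0,T].
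\end{equation}
\end{theorem}

In particular, up to time $T$ the largest particle is never more than a power of $\log N$ ahead of the record size of its competitors. The next theorem describes the giant particle that appears immediately afterwards. Set
\[
R_N(\tau)=N^{\la-1}\,\tau\,g(T+\tau/2)^\la .
\]

\begin{theorem}\label{th2}
Assume (\ref{P}). Let $\tau=\tau_N>0$ be a bounded sequence with
\begin{equation}\label{window}
R_N(\tau)\ge\ell^K .
\end{equation}
Then for every $\e\in(0,\frac12]$, with high probability,
\begin{equation}\label{eq:th2}
(1-\e)Ng\bigl(T+(1-\e)\tau\bigr)\le X_1(T+\tau)\le(X_1+X_2)(T+\tau)\le(1+\e)Ng\bigl(T+(1+\e)\tau\bigr).
\end{equation}
Moreover, there is $c>0$ such that, for large $N$, (\ref{window}) holds for all $\tau\ge N^{-c}$.
\end{theorem}

Neither theorem assumes anything about the behavior of SE near $T$. If the tail at time $T$ has an exponent, they give the scaling and hyperscaling relations.

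\begin{corollary}\label{cor}
Assume (\ref{P}), and suppose that $M_n(T)=n^{-\delta+o(1)}$ as $n\to\infty$, with $0<\delta<\la-1$. Put $\beta=\delta/(\la-1-\delta)$. Then $g(T+\tau)=\tau^{\beta+o(1)}$ as $\tau\to0$, and for every $r>0$,
\[
\frac{\log X_1(T)}{\log N}\to\frac1{1+\delta},\qquad
\frac{\log X_1(T+N^{-r})}{\log N}\to\max\Bigl(1-\beta r,\ \frac1{1+\delta}\Bigr)
\]
in probability.
\end{corollary}

\begin{remark}
(i) The random graph is the boundary case $\la=2$, $\delta=\frac12$. There $\xi_N(T)$ is of order $N^{2/3}$, and $R_N(\tau)$ is of order $\tau^3N$.

(ii) One should not expect a simple formula for $\xi_N(T)$ in terms of $\la$. The computations in \cite{Le,EF} indicate that $\delta$ is an anomalous exponent, different from the value $(\la-1)/2$ of the classical scaling theory. Theorems \ref{th1} and \ref{th2} reduce the critical exponents of MLP to this single deterministic exponent, whose existence we do not prove.

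(iii) In the setting of Corollary \ref{cor}, condition (\ref{window}) is sharp on the scale of powers of $N$. It stops holding at the value of $r$ for which $1-\beta r=1/(1+\delta)$. The powers of $\ell$ are not optimal, and we do not obtain a limit law inside the window.
\end{remark}

Our last theorem concerns the particles that coexist with the giant. It needs neither positive semidefiniteness nor SE. We assume only that
\begin{equation}\label{H}
A^{-1}m^an^b\le\alpha(m,n)\le Am^an^b\quad\text{for }m\le n,\qquad a\le b\le1,\qquad1<a+b<2.
\end{equation}

\begin{theorem}\label{th3}
Assume (\ref{H}), and put $\nu=1+a-b$.

{\rm(i)} There is a constant $C=C(A,a,b)$ such that for $N\ge3$, $G\in[1,N]$ and $0\le s<t$,
\begin{equation}\label{eq:th3a}
\bE\int_s^tX_2(u)^\nu\,\one\bigl(X_1(u)\ge G\bigr)\,du\le C\ell^4NG^{1-2b}+(t-s)\ell .
\end{equation}

{\rm(ii)} Fix $\gamma>0$. Let $\rho\le\rho'$ be stopping times such that $\rho'$ is bounded in probability and, with high probability, $X_1(\rho)\ge\gamma N$ and $X_1(\rho')-X_1(\rho)\ge\gamma N$. Then, with high probability,
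\begin{equation}\label{eq:th3b}
\ell^{-2}N^{2-2b}\le\int_\rho^{\rho'}X_2(u)^\nu\,du\le\ell^{5}N^{2-2b}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem2}
(i) One may always take for $\rho$ and $\rho'$ the first times at which $X_1\ge N/4$ and $X_1\ge3N/4$. Indeed $X_1(\rho)<N/2$, and $\bE\rho'$ is bounded by Lemma \ref{lem21} below. For $\alpha=(mn)^a$, Theorem \ref{th2} allows any fixed times $T<s<t$ with $g(s+)<g(t-)$. Then, with high probability,
\[
\int_s^tX_2(u)\,du=N^{2-2a}(\log N)^{O(1)} .
\]
Thus the second largest particle stays polynomially large, whereas it is logarithmic for the random graph. The lower bound concerns the time integral; we do not claim it at each fixed time.

(ii) The exponent has the following heuristic meaning. After gelation one expects $f_n\approx n^{-(3+a+b)/2}$; see \cite{HEZ,Le}. A particle of size $n$ then merges with one of comparable size at rate $n^{(a+b-1)/2}$, and with the giant at rate $n^aN^{b-1}$. The two rates agree when $n^\nu=N^{2-2b}$. This size is much smaller than $N^{2/(1+a+b)}$, the largest of $N$ independent samples from the power law. The proof does not use the power law.

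(iii) For $\alpha=(mn)^a$ and $\tau$ as in Theorem \ref{th2}, take $G=Ng(T+\tau/2)/2$ in (\ref{eq:th3a}). With high probability, the average of $X_2$ over $[T+\tau,T+2\tau]$ is then at most $\ell^5(1+G/R_N(\tau))$. For the random graph, $G/R_N(\tau)$ would be of order $\tau^{-2}$, which is the correct size up to a logarithm.
\end{remark}

The paper is organized as follows. Section \ref{sec2} contains two estimates on the speed of gelation, and Section \ref{sec3} compares MLP with a Poisson measure. Theorem \ref{th1} is proved in Section \ref{sec4}, Theorem \ref{th2} and Corollary \ref{cor} in Section \ref{sec5}, and Theorem \ref{th3} in Section \ref{sec6}. The letters $C$ and $c$ denote positive constants that do not depend on $N$ and may change from line to line. In Sections \ref{sec2}--\ref{sec5} we assume (\ref{P}), unless stated otherwise, and write $a=\la/2$. In Sections \ref{sec3}--\ref{sec5}, $N$ is large.

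\section{Speed of gelation}\label{sec2}

A mass $M$ held in particles of size $x$ should need a time of order $x^{1-\la}/M$ to reach the gel. Lemma \ref{lem21} says that this much time is enough, and Lemma \ref{lem22} is a converse. The first is a variant of the argument of \cite{EMP}. Define
\[
W_x=\sum_iX_i\one(X_i\ge x),\qquad \bar M_x=\frac1x\int_0^xM_y\,dy,\qquad v_x=\sup_{0<y\le x}y^{\la-1}\bar M_y .
\]
Note that $\bar M_x\ge M_x\ge g$, and that
\begin{equation}\label{Mbar}
\bar M_x=1-\sum_nn(1-n/x)_+f_n=g+\frac1x\sum_nn(n\wedge x)f_n .
\end{equation}

\begin{lemma}\label{lem21}
{\rm(i)} Assume only that $\alpha(m,n)\ge A^{-1}(m\wedge n)^\la$ with $\la\in(1,2)$. Let $\rho$ be a stopping time, let $x>0$ be $\cF_\rho$-measurable, and put $W=W_x(\rho)$. Then on $\{\rho<\infty\}$,
\begin{equation}\label{micro}
\bE\Bigl[\int_\rho^\infty\bigl(W-X_1(t)\bigr)_+^2\,dt\Bigm|\cF_\rho\Bigr]\le CNWx^{1-\la}.
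\end{equation}

{\rm(ii)} For $s\ge0$, $h>0$, $x>0$ and $\eta\in(0,1]$,
\begin{equation}\label{macro}
M_x(s)\le\bar M_x(s)\le(1+\eta)\,g\bigl((s+h)-\bigr)+\frac{Cx^{1-\la}}{\eta h}.
\end{equation}
In particular, $T<\infty$ and
\begin{equation}\label{typeI}
v_x(s)\le C/(T-s)\qquad\text{for }s<T,\ x>0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem22}
We have $d\bar M_x/dt\le Cv_x\bar M_x$. Moreover, there is $c_0>0$ such that
\begin{equation}\label{freeze}
g(t+h)\le2\bar M_x(t)\qquad\text{whenever }h\,v_x(t)\le c_0 .
\end{equation}
In particular, $T>0$.
\end{lemma}

Since $a<1$ and $\sum_nnf_n\le1$, the series $\sum_nn^af_n$ converges uniformly in time and is at most $1$. Hence for bounded $\psi$ the function $\sum_n\psi(n)f_n$ is continuously differentiable, with
\begin{equation}\label{weak}
\frac d{dt}\sum_n\psi(n)f_n=\frac12\sum_{m,n}\alpha(m,n)f_mf_n\bigl(\psi(m+n)-\psi(m)-\psi(n)\bigr).
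\end{equation}
The choice $\psi(n)=n\one(n<x)$ gives $0\le dM_x/dt\le Ax$. So $M_x$ and $g$ are nondecreasing in time.

\begin{proof}[Proof of Lemma \ref{lem21}]
Fix $\theta\in(2-\la,1)$. Let $\mu$ be a measure on $[x,\infty)$, and put $\bar\mu(r)=\mu([r,\infty))$. Then $\int y\,\mu(dy)\le2\int_{x/2}^\infty\bar\mu(r)\,dr$. Since $\la+\theta>2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\iint(y\wedge y')^{\la+\theta}\mu(dy)\mu(dy')=(\la+\theta)\int_0^\infty\bar\mu(r)^2r^{\la+\theta-1}dr\ge cx^{\la+\theta-2}\Bigl(\int y\,\mu(dy)\Bigr)^2 .
\end{equation}
We also use the inequality $y^\theta+y'^{\,\theta}-(y+y')^\theta\ge(2-2^\theta)(y\wedge y')^\theta$.

(i) At time $\rho$, color the $W$ monomers that belong to particles of size at least $x$. At a later time, let $y_1\ge y_2\ge\cdots$ be the nonzero numbers of colored monomers in the various particles. Each $y_j$ is at least $x$, and $y_1\le X_1$. The sum $F=\sum_jy_j^\theta$ is at most $Wx^{\theta-1}$ at time $\rho$. For $i<j$, the particles carrying $y_i$ and $y_j$ merge at rate at least $y_j^\la/(AN)$. So $F$ decreases at mean rate at least
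\[
\frac cN\sum_{j\ge2}(j-1)y_j^{\la+\theta}\ge\frac c{2N}\sum_{i,j\ge2}(y_i\wedge y_j)^{\la+\theta}\ge\frac{c'}Nx^{\la+\theta-2}(W-y_1)^2,
\]
by (\ref{CS}). Dynkin's formula yields (\ref{micro}).

(ii) Let $\psi(n)=\min(n,x^{1-\theta}n^\theta)$ and $z=1-\sum_n\psi(n)f_n$, so that $0\le z\le M_x$. Apply (\ref{weak}) to the subadditive function $\psi\wedge k$, and let $k\to\infty$. Fatou's lemma and (\ref{CS}) give
\[
z(t)\ge z(s)+cx^{\la-1}\int_s^t(M_x-g)^2\,du .
\]
Write $M=M_x(s)$ and $g_*=g((s+h)-)$, and suppose that $d=M-g_*>0$. On $[s,s+h)$ we have $M_x-g\ge\max(d,z-g_*)$. Hence $z$ dominates there the solution of
\[
\dot w=cx^{\la-1}\max(d,w-g_*)^2,\qquad w(s)=0 .
\]
This solution blows up after time $(Md^{-2}+d^{-1})/(cx^{\la-1})$. As $z\le1$ and $d\le M$, we conclude that $d^2\le CMx^{1-\la}/h$. Thus in all cases
\[
M\le g_*+\bigl(CMx^{1-\la}/h\bigr)^{1/2}\le g_*+\frac{\eta}{1+\eta}M+\frac{Cx^{1-\la}}{\eta h}.
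\]
This is (\ref{macro}) for $M_x$. Since $\la<2$, averaging over the size variable gives it for $\bar M_x$. Finally, take $h=T-s$ to get (\ref{typeI}). That $T$ is finite follows from the case $s=0$, $x=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem22}]
For $\psi(n)=n(1-n/x)_+$ we have $\psi(m)+\psi(n)-\psi(m+n)\le2(m\wedge x)(n\wedge x)/x$. By (\ref{Mbar}) and (\ref{weak}),
\[
\frac{d\bar M_x}{dt}\le\frac AxU^2,\qquad U=\sum_nn^a(n\wedge x)f_n .
\]
For $y\le x$,
\begin{equation}\label{small}
\sum_{n<y}n^{1+a}f_n\le a\int_0^yr^{a-1}M_r\,dr\le Cv_xy^{1-a}.
\end{equation}
Therefore $U\le Cv_xy^{1-a}+y^{a-1}x\bar M_x$. Choose $y$ with $y^{2-\la}=x\bar M_x/v_x$; then $y\le x$ by the definition of $v_x$. We obtain $U^2\le Cv_xx\bar M_x$, which is the first assertion.

It follows that $v_x(t')\le v_x(t)+C\int_t^{t'}v_x^2\,du$ for $t'\ge t$. If $hv_x(t)\le c_0$ with $c_0$ small, then $v_x\le2v_x(t)$ on $[t,t+h]$, and so $g(t+h)\le\bar M_x(t+h)\le2\bar M_x(t)$. At time $0$ we have $\bar M_x=1\wedge x^{-1}$ and $v_x\le1$. Letting $x\to\infty$ shows that $T\ge c_0$.
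\end{proof}

\section{Poisson domination}\label{sec3}

A comparison of MLP with SE by Gronwall's inequality breaks down near $T$, where the second moment of $f$ becomes large. We instead compare the whole law of $\bL(t)$ with the measure
\[
\pi_t(\bL)=\prod_ne^{-Nf_n(t)}\frac{(Nf_n(t))^{L_n}}{L_n!},
\]
under which the $L_n$ are independent Poisson variables. The failure of $\pi_t$ to solve the forward equation of MLP consists of two terms. One is a quadratic form in $\bL-Nf$, and it has a favorable sign when $\alpha$ is positive semidefinite. The other is there because a particle cannot merge with itself. It is
\[
D(\bL)=\frac1{2N}\sum_i\alpha(X_i,X_i),\qquad\text{and we set}\quad I(t)=\int_0^tD(\bL(s))\,ds .
\]
By (\ref{P}), $D$ is comparable to $N^{-1}\sum_iX_i^\la$, and $D\le AN$.

\begin{lemma}\label{lem31}
For every $t\ge0$ and $\bL\in E_N$,
\[
\bE\bigl[e^{-I(t)}\one(\bL(t)=\bL)\bigr]\le3\sqrt N\,\pi_t(\bL).
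\]
Consequently, if $\La\ge\ell$ and $B\subset E_N$ satisfies $\pi_t(B)\le10e^{-20\La}$, then
\begin{equation}\label{transfer}
\bP\bigl(\bL(t)\in B,\ I(t)\le\La\bigr)\le CN^{-18}.
\end{equation}
\end{lemma}

The computation behind this lemma is the one that starts Yau's relative entropy method \cite{Y}. A related Poisson representation of the histories of the particles is given in \cite{AKLP}, where it is also observed that positive semidefiniteness makes the minimizer of the rate function unique.

\begin{lemma}\label{lem32}
For $t\ge0$, $x>0$, $\eta\in(0,1]$ and $\La\ge\ell$,
\[
\bP\Bigl(|W_x(t)-NM_x(t)|>\eta N\bar M_x(t)+20\La x/\eta,\ \ I(t)\le\La\Bigr)\le CN^{-18}.
\]
\end{lemma}

To use these lemmas near $T$ we need a bound on $I$, which itself depends on the largest particles. The main point of this section is that the estimates close. If $I\le\La$, then Lemma \ref{lem32} limits the large particles so much that $I$ is in fact of order $\La^{\la-1}$ up to logarithms, and $\la-1<1$.

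\begin{lemma}\label{lem33}
Put $\La_0=\ell^{3/(2-\la)}$. There is a constant $C_1$ such that, uniformly for $t\ge T$ in a bounded interval,
\[
\bP\Bigl(I(t)\ge\La_0+C_1N^{\la-1}(t-T)g(t)^\la\Bigr)\le CN^{-10}.
\]
In particular, $\bP(I(T)\ge\La_0)\le CN^{-10}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem31}]
Write $\langle u,w\rangle=\sum_{m,n}\alpha(m,n)u_mw_n$. By induction on $n$, $f_n(t)>0$ for $t>0$. From (\ref{SE}), and (\ref{weak}) with $\psi=1$,
\[
\frac{\partial_t\pi_t(\bL)}{\pi_t(\bL)}=\sum_nL_n\frac{Q_n^+(f)}{f_n}-\langle\bL,f\rangle+\frac N2\langle f,f\rangle .
\]
The total jump rate out of $\bL$ is $(2N)^{-1}\langle\bL,\bL\rangle-D(\bL)$. If $\bL'$ is obtained from $\bL$ by splitting a particle of size $n$ into sizes $m$ and $n-m$, then
\[
\pi_t(\bL')\,L'_m\bigl(L'_{n-m}-\one(m=n-m)\bigr)=\pi_t(\bL)\,\frac{L_n}{Nf_n}\,N^2f_mf_{n-m}.
\]
Multiply by $\alpha(m,n-m)/(2N)$ and sum over $m<n$ to get the flow into $\bL$. For the adjoint $\cA^*$ of $\cA$ on $E_N$, this gives
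\[
\frac{\cA^*\pi_t(\bL)}{\pi_t(\bL)}=\sum_nL_n\frac{Q_n^+(f)}{f_n}-\frac1{2N}\langle\bL,\bL\rangle+D(\bL).
\]
Therefore
\[
(\partial_t-\cA^*+D)\pi_t=\frac{\pi_t}{2N}\,\langle\bL-Nf,\bL-Nf\rangle\ge0 .
\]
The sign follows from (\ref{P}) by truncation, since the double series converges absolutely.

The function $u_t(\bL)=\bE[e^{-I(t)}\one(\bL(t)=\bL)]$ solves $(\partial_t-\cA^*+D)u_t=0$. At the initial state, $\pi_0=e^{-N}N^N/N!\ge1/(3\sqrt N)$, so $u_0\le3\sqrt N\pi_0$. The finite matrix $\cA^*-D$ has nonnegative off-diagonal entries, so this inequality is preserved in time. Finally, the left-hand side of (\ref{transfer}) is at most $3\sqrt Ne^\La\pi_t(B)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem32}]
Let $Y=\sum_{n<x}n(L_n-Nf_n(t))$. On $E_N$ we have $W_x-NM_x(t)=-Y$. Since $e^u-1-u\le u^2$ for $|u|\le1$, the mean of $\exp(\pm\eta Y/x)$ under $\pi_t$ is at most
\[
\exp\Bigl(\eta^2x^{-2}N\sum_{n<x}n^2f_n\Bigr)\le\exp\bigl(\eta^2N\bar M_x/x\bigr),
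\]
by (\ref{Mbar}). So $\pi_t(|Y|>\eta N\bar M_x+20\La x/\eta)\le2e^{-20\La}$, and (\ref{transfer}) applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem33}]
Let $\La=\La_0+C_1N^{\la-1}(t-T)g(t)^\la$, with $C_1$ to be chosen. Call a time $s<t$ \emph{good} if
\[
W_y(s)\le2N\bar M_y(s)+20\La y\qquad\text{for all }y=2^j,\ j\in\mathbb Z,
\]
and \emph{bad} otherwise. The inequality is automatic unless $1<y\le N$. By Lemma \ref{lem32},
\begin{equation}\label{bad}
\bP\bigl(s\text{ is bad},\ I(s)\le\La\bigr)\le C\ell N^{-18}.
\end{equation}

\emph{Step} 1. We bound $D$ at a good time $s$. Put $(h,G)=(T-s,0)$ if $s<T$, and $(h,G)=(t-s,Ng(t))$ if $s\ge T$. By (\ref{macro}) and the monotonicity of $W_y$ in $y$,
\[
W_y(s)\le C\bigl(G+Ny^{1-\la}/h+\La y\bigr)\qquad\text{for all }y>0 .
\]
The last two terms agree at $y=x:=(N/(h\La))^{1/\la}$. Using $W_y\le W_x$ for $y\ge x$, we get
\[
X_1(s)\le x+W_x(s)\le C(G+\La x),\qquad W_y(s)\le C\bigl(G+\La x+Ny^{1-\la}/h\bigr).
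\]
Hence
\[
\sum_iX_i^\la=N+(\la-1)\int_1^{X_1}y^{\la-2}W_y\,dy\le N+C(G+\La x)^\la+C\ell N/h .
\]
Since $(\La x)^\la=\La^{\la-1}N/h$, at a good time we have
\begin{equation}\label{Dgood}
D\le C\Bigl(1+\frac{G^\la}N+\frac{\ell+\La^{\la-1}}h\Bigr),
\end{equation}
where $C$ does not depend on $C_1$.

\emph{Step} 2. Use (\ref{Dgood}) when $h\ge1/N$, and $D\le AN$ otherwise. The integral of $D$ over the good times is then at most
\[
C\ell(\ell+\La^{\la-1})+C'N^{\la-1}(t-T)g(t)^\la .
\]
Choose $C_1=4C'$. Since $\La\ge\La^{2-\la}\ge\ell^3$, this bound is at most $\La/2$ for large $N$. So if $I(t)\ge\La$, then
\[
\int_0^tD(\bL(s))\,\one\bigl(s\text{ is bad},\ I(s)\le\La\bigr)\,ds\ge\La/2\ge1 .
\]
By (\ref{bad}) and $D\le AN$, this integral has mean at most $C\ell N^{-17}$. Markov's inequality finishes the proof.
\end{proof}

\section{The critical regime}\label{sec4}

In this section we prove Theorem \ref{th1}. We take $\La=\La_0$, and write $Z_x$ for the number of particles of size at least $x$. Section \ref{sec3} controls $Z_x$, while the theorem is about mass. The link is that a few large particles grow only by a power of $\ell$ before time $T$, because the rate is sublinear in their size. We use this fact once for MLP and once for SE.

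\begin{lemma}\label{lem41}
If $x\ge2$, $t\le T$ and $NM_x(t)\le x$, then $\bP(X_1(t)>x\ell^{K-1})\le C\ell^{-2}$.
\end{lemma}

\begin{lemma}\label{lem42}
If $n\in\bN$, $t\le T$ and $NM_n(t)\ge n$, then $\bP(\max_{s\le t}X_2(s)<n\ell^{1-K})\le CN^{-10}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1}]
For each power of two $x\in[2,2N]$, apply Lemma \ref{lem41} at the last time $t_x\le T$ with $NM_x(t_x)\le x$. For each power of two $n\in[1,\xi_N(T)]$, apply Lemma \ref{lem42} at the first time $s_n$ with $NM_n(s_n)\ge n$. With probability $1-O(1/\ell)$, none of the exceptional events occurs. Given $t\le T$, write $\xi=\xi_N(t)$, and choose the powers of two $x\in(\xi,2\xi]$ and $n\in(\xi/2,\xi]$. Then $s_n\le t\le t_x$, and (\ref{eq:th1}) follows by monotonicity in time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem41}]
\emph{Step} 1. Let $\rho$ be the first time at which $Z_x\ge20\La$ or $I\ge\La$. We claim that $\bP(\rho\le t)\le C/N$.

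For $s\le t$, the variable $Z_x$ is Poisson under $\pi_s$, with mean at most $NM_x(s)/x\le1$. So $\pi_s(Z_x\ge20\La)\le e^{e-1}e^{-20\La}$. Cut $[0,t]$ into $N^3$ equal intervals. The total jump rate is at most $AN$, so the probability that some interval contains two jumps is at most $C/N$. If there is no such interval, then every state visited up to time $t$ is seen at an endpoint. The claim follows from (\ref{transfer}) at the endpoints and Lemma \ref{lem33}.

\emph{Step} 2. Call a particle large if its size is at least $x$, and small otherwise. Consider
\[
\Phi=(W_x+x\La)^{1-a}-2x(x\La)^{-a}Z_x .
\]
There are three kinds of mergers that change $\Phi$.

When two small particles form a large one, $W_x$ increases by less than $2x$ and $Z_x$ increases by $1$. So $\Phi$ does not increase.

When two large particles merge, $\Phi$ increases by $2x(x\La)^{-a}$. By the Cauchy--Schwarz inequality, the rate of such mergers is at most
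\[
\frac AN\Bigl(\sum_{X_i\ge x}X_i^a\Bigr)^2\le\frac ANZ_x\sum_iX_i^\la\le CZ_xD .
\]

When a large particle absorbs a small one of size $k$, $\Phi$ increases by at most $kW_x^{-a}$. By H\"older's inequality, these mergers contribute to $\cA\Phi$ at most
\[
\frac ANW_x^{-a}\sum_{X_i\ge x}X_i^a\sum_{X_j<x}X_j^{1+a}\le CZ_x^{1-a}x^{1-a}D .
\]

Thus $\cA\Phi\le C(x\La)^{1-a}D$ before time $\rho$. Initially $W_x=Z_x=0$, and at time $t\wedge\rho$ we have $I\le\La$ and $Z_x\le21\La$. Dynkin's formula gives
\[
\bE\,W_x(t\wedge\rho)^{1-a}\le C(x\La)^{1-a}\La .
\]
By Markov's inequality and Step 1, with probability at least $1-C\ell^{-2}$,
\[
X_1(t)\le x+W_x(t)\le x+x\La(\La\ell^2)^{1/(1-a)}\le x\ell^{K-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem42}]
Let $x=n\ell^{1-K}$. Since $X_2(0)=1$, we may assume that $x>1$. Put $z=\sum_{k\ge x}f_k$ and $\zeta=40\La/N$. It suffices to find $s\le t$ with $z(s)>\zeta$. Indeed, then $\pi_s(Z_x\le1)\le2e^{-20\La}$, so (\ref{transfer}) and Lemma \ref{lem33} give $\bP(X_2(s)<x)\le CN^{-10}$.

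Suppose to the contrary that $z\le\zeta$ on $[0,t]$. Set
\[
J=\frac12\sum_{j,k<x\le j+k}\alpha(j,k)f_jf_k,\qquad U=\sum_{k\ge x}k^af_k,\qquad V=\sum_{k<x}k^{1+a}f_k .
\]
By (\ref{weak}),
\[
\frac{dM_x}{ds}\le2xJ+AUV,\qquad\frac{dz}{ds}\ge J-\frac A2U^2 .
\]
By (\ref{typeI}), $M_y(s)\le vy^{1-\la}$ for all $y$, where $v=C/(T-s)$. As in (\ref{small}), $V\le Cvx^{1-a}$. H\"older's inequality gives $U\le M_x^a\zeta^{1-a}$. Also $U\le y^a\zeta+vy^{-a}$ for every $y>0$, so $U^2\le4v\zeta$. It follows that
\[
\phi=(M_x+x\zeta)^{1-a}-2x(x\zeta)^{-a}z\qquad\text{satisfies}\qquad\frac{d\phi}{ds}\le\frac{C(x\zeta)^{1-a}}{T-s}.
\]
We have $M_x(0)=z(0)=0$. Integrate this inequality up to time $t\wedge(T-1/N)$, and use $dM_x/ds\le Ax$ afterwards. The result is $M_x(t)\le Cx\zeta\ell^{1/(1-a)}$. Hence
\[
n\le NM_n(t)\le NM_x(t)\le Cn\,\ell^{1-K}\La\,\ell^{1/(1-a)},
\]
which is false for large $N$.
\end{proof}

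\section{The supercritical regime}\label{sec5}

After time $T$, a giant particle of size $G$ makes $I(T+\tau)$ as large as $R=\tau G^\la/N$, which may be a power of $N$. Lemma \ref{lem32} is then too weak at sizes close to $G$. It is still accurate at the smaller size $GR^{-2/\la}$, and Lemma \ref{lem21} shows that the mass above this size gathers into one particle within a small fraction of the time $\tau$.

\begin{proof}[Proof of Theorem \ref{th2}]
Let $t_\pm=T+(1\pm\e)\tau$, and fix $\eta>0$ small in terms of $\e$ and $\la$. We take $G=Ng(t_+)$ in Step 1 and $G=Ng(t_-)$ in Step 2. In both cases put
\[
R=\tau G^\la/N,\qquad\La=(1+2C_1)R,\qquad x=GR^{-2/\la}.
\]
By (\ref{window}), $R\ge\ell^K\ge\La_0$. So Lemma \ref{lem33} shows that, with high probability, $I(t_+)\le\La$ in the first case and $I(t_-)\le\La$ in the second. Since $\la<2$,
\begin{equation}\label{errors}
Rx=Nx^{1-\la}/\tau=GR^{1-2/\la}=o(G).
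\end{equation}

\emph{Step} 1. By (\ref{macro}) with $h=\e\tau$, and by (\ref{errors}),
\[
N\bar M_x(T+\tau)\le(1+\eta)G+o(G).
\]
Lemma \ref{lem32} gives $W_x(T+\tau)\le(1+\eta)^2G+o(G)$ with high probability. Since $X_1+X_2\le W_x+2x$, the upper bound in (\ref{eq:th2}) follows.

\emph{Step} 2. Let $y\in(0,x]$ maximize $y^{\la-1}M_y(t_-)$. The maximum is attained, because $M_y$ is constant on each interval $(n-1,n]$. At time $t_-$ we then have
\[
\bar M_y\le\frac{M_y}{2-\la},\qquad NM_y\ge G,\qquad y^{\la-1}NM_y\ge x^{\la-1}G .
\]
By Lemma \ref{lem32} and (\ref{errors}), with high probability,
\[
W:=W_y(t_-)\ge(1-\e/2)NM_y(t_-)\ge(1-\e/2)G .
\]
If $X_1(T+\tau)<(1-\e/2)W$, then $W-X_1\ge\e W/2$ throughout $[t_-,T+\tau]$. By (\ref{micro}), on the event just displayed, this has conditional probability given $\cF_{t_-}$ at most
\[
\frac{CNy^{1-\la}}{\e^3\tau W}\le\frac{CNx^{1-\la}}{\e^3\tau G}=o(1).
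\]
This proves the lower bound in (\ref{eq:th2}).

\emph{Step} 3. Since $R_N$ is nondecreasing, the last assertion of the theorem follows once we show that $g(T+h)\ge h^{C}$ for some $C$ and all small $h$. Let $t=T-h>0$. By Lemma \ref{lem22} and (\ref{typeI}),
\begin{equation}\label{poly}
\bar M_y(t)\le y^{-1}(T/h)^{C}\qquad\text{for all }y>0 .
\end{equation}
If $v_y(t)\le c_0/(2h)$ for every $y$, then (\ref{freeze}) and (\ref{poly}) give $g(T+h)=0$, contrary to the definition of $T$. Since $\sup_yv_y\le(2-\la)^{-1}\sup_yy^{\la-1}M_y$, there is therefore a $y$ with
\[
M_y(t)\ge cy^{1-\la}/h .
\]
By (\ref{poly}), this $y$ is at most a fixed power of $1/h$. Now apply (\ref{macro}) over a time interval of length $C'h$, with $C'$ so large that the last term there is at most $M_y(t)/2$. We obtain $g(T+C'h)\ge M_y(t)/4$, which is at least a fixed power of $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
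Write $q=\la-1-\delta$. Since $\delta<1$, we have $\bar M_x(T)=x^{-\delta+o(1)}$ and $v_x(T)=x^{q+o(1)}$. Let $\eta>0$ be small. For $x=\tau^{-1/q+\eta}$ and small $\tau$, (\ref{freeze}) gives $g(T+\tau)\le2\bar M_x(T)$. For $x=\tau^{-1/q-\eta}$ and small $\tau$, (\ref{macro}) gives $g(T+\tau)\ge M_x(T)/4$. Hence $g(T+\tau)=\tau^{\beta+o(1)}$.

Next, $\xi_N(T)=N^{1/(1+\delta)+o(1)}$, so the first limit follows from Theorem \ref{th1}. Let $r_*=q/(1+\delta)$. Then $1-\beta r_*=1/(1+\delta)$ and $r_*(1+\beta\la)=\la-1$. For $r<r_*$, the choice $\tau=N^{-r}$ satisfies (\ref{window}), and Theorem \ref{th2} gives the second limit. For $r\ge r_*$, use
\[
X_1(T)\le X_1(T+N^{-r})\le X_1(T+N^{-r'})
\]
and let $r'$ increase to $r_*$.
\end{proof}

\section{The second largest particle}\label{sec6}

Here we prove Theorem \ref{th3}. We assume (\ref{H}) and write $\la=a+b$, so that Lemma \ref{lem21}(i) is available. Note that $b>\frac12$ and $0<a\le\nu\le1$. Set
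\[
S=\sum_{i\ge2}X_i^{1+a}.
\]
Fix $G\in[1,N]$. Let $\sigma$ and $\sigma'$ be the first times at which $X_1\ge G$ and $X_1\ge2G$; the second may be infinite. The largest particle absorbs the others, so $\cA X_1\ge cX_1^bS/N$. If $\sigma<\sigma'$, then $X_1\le4G$ up to and including time $\sigma'$. Hence
\begin{equation}\label{intS}
\bE\int_\sigma^{\sigma'}S\,dt\le CNG^{1-b}.
\end{equation}

Particles of size $1/p$ are more likely to merge with each other than with the giant only when there are more than about $(pG)^b$ of them. So $X_2$ should be close to the largest size at which this population is reached. To detect that size, we define for $p\in[1/G,1]$,
\[
\psi(u)=u^2\exp(u^\nu),\qquad\Psi_p=\sum_{i\ge2}\psi(pX_i),\qquad\omega_p=\kappa(pG)^b,\qquad\chi_p=\one(\omega_p/2\le\Psi_p<\omega_p),
\]
where $\kappa\in(0,1]$ is a small constant. Since $\omega_p\le N$ and $\ell\ge1$,
\begin{equation}\label{top}
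\Psi_p\le\omega_p\qquad\text{implies}\qquad(pX_2)^\nu\le\ell .
\end{equation}
The main ingredient is the following bound on the time spent at each size.

\begin{lemma}\label{lem61}
If $\kappa=\kappa(A,a,b)$ is small enough, then for every $p\in[1/G,1]$,
\[
\bE\int_\sigma^{\sigma'}\chi_p\,dt\le C\ell NG^{1-2b}p^\nu .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Step} 1. We claim that whenever $G\le X_1<2G$,
\begin{equation}\label{cases}
X_2^\nu\le\ell+CG^{-b}S+C\ell^2\int_{1/G}^1p^{-\nu}\chi_p\,\frac{dp}p .
\end{equation}
If $\Psi_1<\omega_1$, then $X_2^\nu\le\ell$ by (\ref{top}). If $\Psi_{1/G}\ge\omega_{1/G}/2$, then $S\ge cG^{1+a}$, because $\psi(u)\le Cu^{1+a}$ for $u\le2$. In this case $X_2^\nu\le(2G)^\nu\le CG^{-b}S$.

In the remaining case, the continuous increasing function $p\mapsto\Psi_p/\omega_p$ takes the values $\frac12$ and $1$ at points $p'<p''$ of $[1/G,1]$. On $[p',p'')$ we have $\chi_p=1$. By (\ref{top}), we also have there $X_2^\nu\le\ell p^{-\nu}$ and $d\log\Psi_p/d\log p\le2+\ell$. The last bound gives $\log(p''/p')\ge c/\ell$, and (\ref{cases}) follows.

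By (\ref{cases}), (\ref{intS}) and Lemma \ref{lem61},
\[
\bE\int_\sigma^{\sigma'}(X_2^\nu-\ell)_+\,dt\le C\ell^4NG^{1-2b}.
\]
Replace $G$ by $2^jG$, and sum over the $j\ge0$ with $2^jG\le N$. Since $b>\frac12$, this gives (\ref{eq:th3a}). The upper bound in (\ref{eq:th3b}) follows from (\ref{eq:th3a}) with $G=\gamma N$ and Markov's inequality.

\emph{Step} 2. For the lower bound, let $H=\sum_iX_i\log X_i$, which lies in $[0,N\ell]$. A merger increases $H$ by at least $\log2$ times the smaller of the two sizes. For $i\ge2$ we have $X_i^{1+a}\le X_2^\nu X_{i-1}^b$. Therefore
\begin{equation}\label{SH}
S^2\le2X_2^\nu\sum_{2\le i\le j}X_{i-1}^bX_j^{1+a}\le CNX_2^\nu\,\cA H .
\end{equation}
Suppose that $X_1\ge\gamma N$. The merger of particles $i<j$ raises $X_1$ by at most $X_j$, and it does so only if $X_i>X_1/2$. There are at most $2/\gamma$ such indices $i$. Hence $\cA X_1\le C\gamma^{-1}N^{b-1}S$.

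Let $\rho''$ be the minimum of $\rho'$ and the first time $t\ge\rho$ at which $\int_\rho^tX_2^\nu\,du=\ell^{-2}N^{2-2b}$. By Dynkin's formula, (\ref{SH}) and the Cauchy--Schwarz inequality,
\begin{align*}
\bE\bigl[(X_1(\rho'')-X_1(\rho))\one(X_1(\rho)\ge\gamma N)\bigr]
&\le\frac C\gamma N^{b-1/2}\Bigl(\bE\int_\rho^{\rho''}X_2^\nu\,dt\Bigr)^{1/2}\Bigl(\bE\int_\rho^{\rho''}\cA H\,dt\Bigr)^{1/2}\\
&\le\frac C\gamma N^{b-1/2}\cdot\ell^{-1}N^{1-b}\cdot(N\ell)^{1/2}=\frac{CN}{\gamma\sqrt\ell}.
\end{align*}
If the lower bound in (\ref{eq:th3b}) fails, then $\rho''=\rho'$. By the hypothesis on $\rho$ and $\rho'$ and Markov's inequality, this has probability at most $C\gamma^{-2}\ell^{-1/2}+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem61}]
We drop the index $p$ and write $u_i=pX_i$. Set
\[
V=\sum_{i\ge1}u_i(u_i\wedge1),\qquad\Theta=\sum_{i\ge2}u_i^a\psi(u_i).
\]
No merger decreases $V$.

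\emph{Step} 1. We bound $\cA\Psi$ when $X_1\ge G$. The merger of particle $1$ with a particle $j\ge2$ lowers $\Psi$ by $\psi(u_j)$. These mergers contribute at most $-A^{-1}p^{-\la}(pG)^b\Theta$ to $N\cA\Psi$.

Next let $2\le i<j$, and put $u=u_i$ and $w=u_j$, so that $w\le u$. Whether or not the merger of $i$ and $j$ creates a new largest particle, it raises $\Psi$ by at most
\[
\psi(u+w)-\psi(u)\le w\psi'(u+w)\le Cwu(1+u^\nu)\exp(u^\nu)\exp(w^\nu).
\]
Here we used that $\psi$ is convex and $\nu\le1$. If $u\le\frac12$, this is at most a constant times the increment $2uw$ of $V$. If $u>\frac12$, multiply by $\alpha(X_i,X_j)\le Ap^{-\la}u^bw^a$, and use $b+1+\nu=2+a$. The product is at most
\[
Cp^{-\la}\,u^a\psi(u)\,w^{1+a}\exp(w^\nu)\le Cp^{-\la}\,u^a\psi(u)\bigl(\psi(w)+w^{1+a}\bigr).
\]
Summing over all pairs, we find
\begin{equation}\label{APsi}
N\cA\Psi\le CN\cA V+C_2\,p^{-\la}\Theta\,(\Psi+p^{1+a}S)-A^{-1}p^{-\la}(pG)^b\Theta,
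\end{equation}
with a constant $C_2\ge1$ that does not depend on $\kappa$.

Choose $\kappa=1/(2AC_2)$, and suppose that $\Psi<\omega$. The term containing $\Theta\Psi$ is then absorbed by half of the negative term. By (\ref{top}) and $a\le\nu$, we have $\Theta\le\ell\Psi\le\ell(pG)^b$. Separating $u_i\ge1$ from $u_i<1$ gives $\Theta\ge\Psi-ep^{1+a}S$. Since $p^{-\la}(pG)^bp^{1+a}=pG^b$, (\ref{APsi}) becomes
\[
N\cA\Psi\le CN\cA V+C\ell pG^bS-cp^{-\la}(pG)^b\Psi .
\]
The function $F=\Psi\wedge\omega$ satisfies $\cA F\le\cA\Psi$ when $\Psi<\omega$, and $\cA F\le0$ otherwise. So in every state with $X_1\ge G$,
\begin{equation}\label{AF}
N\cA F\le CN\cA V+C\ell pG^bS-cp^{-\la}(pG)^{2b}\chi .
\end{equation}

\emph{Step} 2. Let $B=4/(2-\la)$. Let $\rho$ be the minimum of $\sigma'$ and the first time $t\ge\sigma$ at which $V\ge BpG$. Up to time $\sigma'$ the jumps of $V$ are at most $4pG$, so $V(\rho)-V(\sigma)\le(B+4)pG$. Also $0\le F\le pG$. By (\ref{AF}), Dynkin's formula and (\ref{intS}),
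\[
cp^{-\la}(pG)^{2b}\;\bE\int_\sigma^\rho\chi\,dt\le C\ell NpG .
\]
Since $1+\la-2b=\nu$, this is the required bound for the interval $[\sigma,\rho]$.

\emph{Step} 3. It remains to bound the length of $[\rho,\sigma']$ on the event $\rho<\sigma'$. On this event, at time $\rho$,
\[
p^2\int_0^{1/p}W_y\,dy=V\ge BpG=p^2\int_0^{1/p}4G(py)^{1-\la}\,dy .
\]
So there is $y\le1/p$ with $W:=W_y(\rho)\ge4G(py)^{1-\la}\ge4G$. We have $W-X_1\ge W/2$ until time $\sigma'$. By (\ref{micro}),
\[
\bE[\sigma'-\rho\mid\cF_\rho]\le\frac{CNy^{1-\la}}W\le\frac{CNp^{\la-1}}G=CNG^{1-2b}p^\nu(pG)^{2b-2}\le CNG^{1-2b}p^\nu,
\]
because $pG\ge1$ and $b\le1$. Together with Step 2, this proves the lemma.
\end{proof}

\end{document}
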